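# On the Flow of Reifenberg Flat Perturbations of Cylinders via Surface Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the surface diffusion flow in $\mathbb R^{n+1}$ is well-posed for Reifenberg flat initial surfaces. These may be unbounded, may have locally infinite area, and need not be graphs at any scale. Within this class we decide the stability of the cylinder $\mathbb R\times rS^{n-1}$ under $2\pi$-periodic perturbations that are small in Hausdorff distance, for all $r>0$ and $n\ge2$. The cylinder is stable if and only if $r>\sqrt{n-1}$, or $r=\sqrt{n-1}$ and $n\ge 11$. For $r>\sqrt{n-1}$ we obtain the optimal exponential rate.

## 1. Introduction

The boundaries $\Gamma(t)$ of open sets $\Omega(t)\subset\mathbb R^{n+1}$, $n\ge2$, move by surface diffusion if
$$V=\Delta_{\Gamma(t)}H_{\Gamma(t)},\qquad \Omega(0)=\Omega_0. \tag{1.1}$$
Here $V$ is the outer normal velocity and $H$ is the sum of the principal curvatures, positive for balls. For compact surfaces, and for one period of a periodic surface,
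$$\frac{d}{dt}\mathrm{Vol}=0,\qquad \frac d{dt}\mathrm{Area}=-\int_{\Gamma(t)}|\nabla H|^2\,d\sigma. \tag{1.2}$$

Our subject is the behavior of (1.1) near the cylinder
$$\mathcal C_r=\partial U_r,\qquad U_r=\{(x,y)\in\mathbb R\times\mathbb R^n:|y|<r\}.$$
For $n=2$, LeCrone and Simonett [LS16] proved that $\mathcal C_r$ is stable for $r>1$ and unstable for $r<1$ under $2\pi$-periodic perturbations that are small in $bc^{2+\alpha}$. They lowered this to $bc^{1+\alpha}$ in [LS20], and treated general reference hypersurfaces with Shao [LSS]. Koch and Lamm [KL] solved (1.1) for entire graphs with small Lipschitz constant. Chen, Hu, and Nguyen [CHN] obtained further results for Lipschitz data, including periodic axisymmetric surfaces. Strictly stable sets in flat tori were studied by Acerbi, Fusco, Julin, and Morini [AFJM], by Diana, Fusco, and Mantegazza [DFM], and, for $C^{1,1}$-close data, by De Gennaro, Diana, Kubin, and Kubin [DDKK]. In these results the initial surface is at least a Lipschitz graph, and the stability theorems need a spectral gap.

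We remove both restrictions. The results are as follows.

- **(a)** Equation (1.1) is well-posed for every Reifenberg flat $\Omega_0$ whose flatness is below a dimensional constant (Theorem 3.4).
- **(b)** For $r>r_*:=\sqrt{n-1}$, such a periodic set at small distance $\delta$ from $U_r$ converges to a cylinder. The estimate is linear in $\delta$ and has the optimal exponent (Theorem 4.4(a)).
- **(c)** The critical cylinder $\mathcal C_{r_*}$ is stable for $n\ge11$ and unstable for $n\le10$. All thinner cylinders are unstable (Theorem 4.4(b),(c)).
- **(d)** For $n=2$ and $r\le1$, there are arbitrarily small perturbations that degenerate in finite or infinite time (Theorem 4.5).

Section 2 introduces the geometric setting, and Section 3 proves (a). The model for (a) is Hershkovits' theorem [Her] on mean curvature flow of Reifenberg sets. From it we take the plan of iterating over scales and the form of the separation estimate (3.3). The approximating surfaces are those of Hong and Wang [HW]. The proof in [Her] uses the maximum principle, which fails for (1.1). We use instead that the Lipschitz constant of the flow in the supremum norm does not depend on the ratio of consecutive scales, provided the surfaces are flat enough.

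Section 4 proves (b)–(d), and Section 5 treats Neumann conditions. The threshold $n=11$ is known from the stability of nearly cylindrical unduloids; see Hartley [Ha] for volume preserving curvature flows, and Koiso and Miyamoto [KM]. Miyamoto [Mi] observed a change with dimension for axisymmetric surface diffusion by expansions and numerics. Our contribution in (c) is the nonlinear result for (1.1) at the degenerate cylinder, without symmetry assumptions.

## 2. Surface Diffusion Flow near Flat Domains

A *domain* is a nonempty proper open subset of $\mathbb R^{n+1}$. We fix $\alpha=1/2$. In Sections 2 and 3, constants depend only on $n$ and on the indices shown.

### 2.1. Flat and regular domains

With $d_H$ the Hausdorff distance, put
$$d(\Omega,\Omega')=\max\{d_H(\Omega,\Omega'),\,d_H(\Omega^c,\Omega'^c)\}.$$
This dominates $d_H(\partial\Omega,\partial\Omega')$. Let $(z,h)\in\mathbb R^n\times\mathbb R$ be Euclidean coordinates. We call $\Omega$ *$\delta$-close to the half-space $\{h<0\}$ in a ball $B$* if
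$$B\cap\{h<-\delta\}\subset B\cap\Omega\subset\{h\le\delta\}.$$
If $d(\Omega,\Omega')\le\delta'$, then $\Omega'$ is $(\delta+\delta')$-close in the concentric ball whose radius is smaller by $\delta'$.

A domain is *$(\varepsilon,R)$-flat*, or Reifenberg flat, if for all $p\in\partial\Omega$ and $0<s\le R$ it is $\varepsilon s$-close in $B_s(p)$ to a half-space whose boundary contains $p$. The half-space may depend on $p$ and $s$.

A *chart of size $s$* at $p\in\partial\Omega$ is a representation $\Omega=\{h<u(z)\}$ in $\{|z|<s,\ |h|<s\}$, in coordinates centered at $p$. We write $\Omega\in\mathcal R(s)$ if every boundary point has such a chart with
$$s^{k-1}|\partial^ku|\le\tfrac1{10}\quad(1\le k\le4),\qquad s^{3+\alpha}[\partial^4u]_\alpha\le\tfrac1{10}.$$
For $s'\le s$, such a domain lies in $\mathcal R(s')$ and is $(s'/s,s')$-flat.

**Lemma 2.1** (approximation, cf. [HW]). *If $\varepsilon$ is small and $\Omega$ is $(\varepsilon,10s)$-flat, there is $\Omega^s\in\mathcal R(s)$ with $d(\Omega^s,\Omega)\le C\varepsilon s$ whose charts of size $s$ satisfy $s^{k-1}|\partial^ku|\le C_k\varepsilon$ for all $k\ge1$.*

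*Proof.* Scale to $s=1$. Let $\phi$ be the standard radial mollifier, $f=\phi*1_\Omega$, and $\Omega^1=\{f>1/2\}$. At distance at least $1$ from $\partial\Omega$ we have $f=1_\Omega$.

For $p\in\partial\Omega$, use the coordinates given by flatness in $B_{10}(p)$. Then $\|f-f_0\|_{C^k(B_9(p))}\le C_k\varepsilon$, where $f_0=\phi*1_{\{h<0\}}$. The function $f_0$ depends only on $h$ and is nonincreasing, with $f_0(0)=1/2$ and $f_0'(0)<0$. By the implicit function theorem, $\Omega^1=\{h<u(z)\}$ in $\{|z|,|h|<5\}$, with $\|u\|_{C^k}\le C_k\varepsilon$. Both assertions follow. ∎

### 2.2. Height functions

A *reference domain* is a domain $U\in\mathcal R(1)$ whose charts obey fixed dimensional bounds on derivatives of every order. Its boundary $\Sigma$ has a tubular neighborhood of fixed width. For small $\rho:\Sigma\to\mathbb R$, let $\Omega(\rho)$ be the perturbation of $U$ bounded by $\{p+\rho(p)\nu(p):p\in\Sigma\}$. For $C^1$-small functions,
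$$d(\Omega(\rho),\Omega(\tilde\rho))\le\|\rho-\tilde\rho\|_\infty\le C\,d(\Omega(\rho),\Omega(\tilde\rho)).\tag{2.1}$$

**Lemma 2.2** (graph representation). *Let $\Omega\in\mathcal R(1)$ and let $\delta$ be small. If $d(\Omega,U)\le\delta$, then $\Omega=\Omega(\rho)$ with*
$$\|\rho\|_\infty\le\delta,\qquad\|\nabla\rho\|_\infty\le C\delta^{1/2},\qquad\|\rho\|_{C^{4+\alpha}}\le C.$$
*If $\Omega$ is $\delta$-close to a half-space in $B_s(0)$, $s\ge3$, the same holds over that half-space in $B_{s-2}(0)$.*

*Proof.* In a chart of $\partial\Omega$, the signed distance to $\Sigma$ is bounded by $\delta$ and has bounded second derivatives. Its gradient at the center is therefore $O(\delta^{1/2})$. So $\partial\Omega$ meets the normal segments of $\Sigma$ almost orthogonally.

Every segment meets $\partial\Omega$, since one end lies in $\Omega$ and the other does not. Two intersections would give a chord of length at most $2\delta$ that is almost normal to $\partial\Omega$, which is impossible within a chart. The implicit function theorem gives the bounds. The argument is local, so it also proves the last claim. ∎

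### 2.3. The evolution equation

A *flow* is a family of domains satisfying $V=\Delta H$ which, locally in space and time, is empty, full, or of the form $\{h<u(t,z)\}$ with $u\in C^{1+\alpha/4,4+\alpha}$. If $\Omega(t)\in\mathcal R(s(t))$, then $|V|\le Cs(t)^{-3}$, and so
$$d(\Omega(t),\Omega(t'))\le C\int_{t'}^ts(\tau)^{-3}\,d\tau.\tag{2.2}$$

Over a reference hypersurface, (1.1) takes the quasilinear form (see [EMS, LSS])
$$\rho_t=G(\rho)=-a(p,\rho,\nabla\rho)\cdot\nabla^4\rho+F(p,\rho,\dots,\nabla^3\rho).\tag{2.3}$$
For $C^1$-small $\rho$, the functions $a$ and $F$ are smooth with bounds uniform in $p$, and $a$ is uniformly strongly elliptic. Moreover $G(0)=\Delta_\Sigma H_\Sigma$. We shall often write
$$G(\rho)-G(\tilde\rho)=-P(\rho-\tilde\rho),\qquad P=-\int_0^1DG\big(\tilde\rho+\tau(\rho-\tilde\rho)\big)\,d\tau.\tag{2.4}$$

Put $\mathbb E_0=C^{\alpha/4,\alpha}$ and $\mathbb E_1=C^{1+\alpha/4,4+\alpha}$. A solution bounded in $C^{4+\alpha}$ has $\rho_t$ bounded in $C^\alpha$, and is thus bounded in $\mathbb E_1$ by interpolation and (2.3). For two such solutions, $P$ is uniformly strongly elliptic with coefficients bounded in $\mathbb E_0$.

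## 3. Existence and Uniqueness of Solutions

### 3.1. Linear estimates

**Lemma 3.1.** *Let $P$ be a uniformly strongly elliptic fourth-order operator on $[0,T]\times\Sigma$, $T\le1$, with coefficients in $\mathbb E_0$. For $f\in\mathbb E_0$ and $w_0\in C^{4+\alpha}$, the problem $w_t+Pw=f$, $w(0)=w_0$, has a unique solution in $\mathbb E_1$, and*
$$\|w\|_{\mathbb E_1}\le C(\|w_0\|_{C^{4+\alpha}}+\|f\|_{\mathbb E_0}),\qquad\|w\|_\infty\le C(\|w_0\|_\infty+\|f\|_\infty).$$
*Here $C$ depends only on $n$, the ellipticity constant and the norms of the coefficients.*

*Proof.* Solvability and the first estimate are the Schauder theory [So], transferred to $\Sigma$ by a uniform partition of unity; compare [Am].

For the second estimate, take a cutoff $\zeta$ in a chart and extend the coefficients to $\mathbb R^n$. Then $(\partial_t+P)(\zeta w)=\zeta f+[P,\zeta]w$, and the commutator has order three. For $k\le3$, the $k$-th spatial derivatives of the fundamental solution act on $L^\infty$ with norm at most $C(t-\tau)^{-k/4}$ [F, Chapter 9]. Hence the finite quantity $Q=\sup_{t\le t_0}\sum_{k\le3}t^{k/4}\|\nabla^kw(t)\|_\infty$ satisfies
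$$Q\le C(\|w_0\|_\infty+\|f\|_\infty)+Ct_0^{1/4}Q.$$
Absorb the last term for a fixed small $t_0$ and iterate. ∎

We also need interior estimates. Let $\rho$ solve (2.3), with $\rho$ small in $C^1$ and bounded in $C^{4+\alpha}$, on a parabolic cylinder $\mathcal Q$. Interior Schauder estimates and bootstrapping bound all its derivatives on any smaller cylinder $\mathcal Q'$ with the same final time. If $G(0)=0$, then (2.4) gives $\rho_t+P\rho=0$ with smooth coefficients bounded in the interior. Consequently
$$\|\rho\|_{C^k(\mathcal Q')}\le C_k\|\rho\|_{L^\infty(\mathcal Q)}\qquad\text{if }G(0)=0,\tag{3.1}$$
where $C_k$ also depends on the sizes of the cylinders and on the assumed bound.

### 3.2. Regular initial domains

**Proposition 3.2** (Lipschitz dependence). *There are $\Lambda\ge40$ and $C_0\ge2$ such that every $\Omega\in\mathcal R(\Lambda\ell)$, $\ell>0$, is the initial value of a flow $S_t\Omega\in\mathcal R(\ell)$, $0\le t\le\ell^4$. Moreover:*

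(a) *$d(S_t\Omega,\Omega)\le C_0\ell^4\sup_{\partial\Omega}|\Delta H|$.*

(b) *$d(S_t\Omega,S_t\tilde\Omega)\le C_0\,d(\Omega,\tilde\Omega)$ for all $\Omega,\tilde\Omega\in\mathcal R(\Lambda\ell)$.*

(c) *Two flows that have the same initial value and stay in some $\mathcal R(s)$ coincide.*

*Proof.* Scale to $\ell=1$. Since $\Omega$ is $(40/\Lambda,40)$-flat, Lemma 2.1 with $s=4$ gives a reference domain $U$ with $d(U,\Omega)\le C/\Lambda$ and $\|G(0)\|_{C^\alpha}\le C/\Lambda$.

Let $\tilde\Omega\in\mathcal R(\Lambda)$ satisfy $d(\tilde\Omega,\Omega)\le1/\Lambda$. By Lemma 2.2, $\tilde\Omega=\Omega(\tilde\rho_0)$. On unit scale, both $\partial\tilde\Omega$ and $\partial U$ are $O(1/\Lambda)$-perturbations of one hyperplane, in $C^{4+\alpha}$ and $C^7$ respectively. Thus $\|\tilde\rho_0\|_{C^{4+\alpha}}\le C/\Lambda$. Write (2.3) as
$$\rho_t-DG(0)\rho=G(0)+N(\rho).$$
On the ball of radius $\sigma$, the map $N:\mathbb E_1\to\mathbb E_0$ has Lipschitz constant $O(\sigma)$, and $N(0)=0$. For large $\Lambda$, Lemma 3.1 and the contraction principle give a solution $\tilde\rho$ on $[0,1]$ with $\|\tilde\rho\|_{\mathbb E_1}\le C/\Lambda$. In particular $\Omega(\tilde\rho(t))\in\mathcal R(1)$.

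For (c), rescale so that $s=\Lambda$. By (2.2), both flows stay within $1/\Lambda$ of their common initial value for a fixed time. They are then graphs over the same $\partial U$, and they agree by (2.4) and Lemma 3.1. Repeating this proves (c), which also shows that $S_t$ does not depend on the choice of $U$.

Let $\rho$ be the solution starting from $\Omega=\Omega(\rho_0)$. The function $w=\rho-\rho_0$ solves $w_t+Pw=G(\rho_0)$, and the second estimate of Lemma 3.1 gives (a). Applied to $\rho-\tilde\rho$, that estimate and (2.1) give (b) when $d(\Omega,\tilde\Omega)\le1/\Lambda$. Otherwise (b) follows from (a), since each domain moves by at most $C\Lambda^{-3}$. ∎

The regularity scale lost in Proposition 3.2 is regained as long as the flow remains near a flat domain.

**Lemma 3.3** (improvement of regularity). *For every $N\ge1$ there is $\varepsilon_N>0$ with the following property. Let $\Omega_0$ be $(\varepsilon,10Ns)$-flat with $\varepsilon\le\varepsilon_N$, and let a flow satisfy*
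$$\Omega(t)\in\mathcal R(s),\qquad d(\Omega(t),\Omega_0)\le N\varepsilon s\qquad(t_*-s^4\le t\le t_*).$$
*Then $\Omega(t_*)\in\mathcal R(Ns)$, with charts satisfying $s^{k-1}|\partial^ku|\le C_{N,k}\varepsilon$ for all $k\ge1$.*

*Proof.* Scale to $s=1$. Each point of $\partial\Omega(t_*)$ is within $N\varepsilon$ of some $p\in\partial\Omega_0$. In $B_{9N}(p)$, all the sets $\Omega(t)$ are $11N\varepsilon$-close to one half-space determined by $\Omega_0$. By Lemma 2.2 they are subgraphs in $B_{7N}(p)$ of functions $u(t,\cdot)$ with $|u|\le11N\varepsilon$ and bounded $C^{4+\alpha}$ norm. Since $G(0)=0$ over a hyperplane, (3.1) gives $\|u\|_{C^k}\le C_{N,k}\varepsilon$ for $|z|<2N$ and $t_*-\frac12\le t\le t_*$. Now choose $\varepsilon_N$ small. ∎

### 3.3. Well-posedness for flat domains

Fix
$$K=C_0^2,\qquad L=K\Lambda.$$
A flow on $(0,t^+)$ is an *admissible solution* of (1.1) if

- $d(\Omega(t),\Omega_0)\to0$ as $t\to0$;
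- $\Omega(t)\in\mathcal R(Lt^{1/4})$ for all small $t$;
- on each compact subinterval it stays in some $\mathcal R(s)$.

**Theorem 3.4** (well-posedness). *There are $\varepsilon_0,c>0$, depending only on $n$, such that every $(\varepsilon,R)$-flat domain $\Omega_0$ with $\varepsilon\le\varepsilon_0$ has a unique maximal admissible solution. It is smooth, and $t^+>cR^4$. For $0<t\le cR^4$, with $\mathbb I$ the second fundamental form,*
$$\Omega(t)\in\mathcal R(Lt^{1/4}),\qquad d(\Omega(t),\Omega_0)\le C\varepsilon t^{1/4},\qquad|\nabla^k\mathbb I|\le C_k\varepsilon t^{-(k+1)/4}.\tag{3.2}$$
*If $\tilde\Omega_0$ is another such domain and $\delta=d(\Omega_0,\tilde\Omega_0)$, then on the same interval*
$$d(\Omega(t),\tilde\Omega(t))\le C(\delta+\delta^{1/2}t^{1/8}).\tag{3.3}$$

*Proof.* (i) *Approximate solutions.* Put $\ell_j=K^{-j}c^{1/4}R$ and $t_j=\ell_j^4$. Let $X_j\in\mathcal R(L\ell_j)$ be the approximation of $\Omega_0$ from Lemma 2.1 at scale $L\ell_j$. On its boundary $|\Delta H|\le C\varepsilon\ell_j^{-3}$. Since $L\ell_{j+1}=\Lambda\ell_j$, Proposition 3.2(a) provides $C_1=C_1(n)$ with
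$$d(X_j,\Omega_0)\le C_1\varepsilon\ell_j,\qquad d(S_tX_{j+1},\Omega_0)\le C_1\varepsilon\ell_j\quad(0\le t\le t_j).$$
Set $N=\max\{2L,6C_1K\}$ and $c=(10N)^{-4}$. Take $\varepsilon_0\le\varepsilon_N$ small enough for Lemma 2.1.

For $J\in\mathbb N$, start a flow $\Omega_J$ from $X_J$ at time $t_J$. We claim that it exists up to time $t_0$ and that
$$\Omega_J(t_j)\in\mathcal R(L\ell_j),\qquad d(\Omega_J(t_j),X_j)\le4C_1\varepsilon\ell_j\qquad(0\le j\le J).\tag{3.4}$$
This is clear for $j=J$. Assume it for $j+1$. Proposition 3.2 continues $\Omega_J$ over $[t_{j+1},t_j]$ within $\mathcal R(\ell_j)$. Comparison with the flow starting from $X_{j+1}$ gives, on that interval,
$$d(\Omega_J(t),\Omega_0)\le4C_0C_1\varepsilon\ell_{j+1}+C_1\varepsilon\ell_j\le3C_1\varepsilon\ell_j,$$
because $C_0/K\le1/2$. This yields the second part of (3.4). The first part follows from Lemma 3.3 with $t_*=t_j$ and $s=\ell_j/2$.

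(ii) *Existence.* By (i), $\Omega_J(t)\in\mathcal R(t^{1/4})$ and $d(\Omega_J(t),\Omega_0)\le3C_1K\varepsilon t^{1/4}$ on $[t_J,t_0]$. Lemma 3.3 with $t_*=t$ and $s=t^{1/4}/2$ shows that $\Omega_J$ satisfies (3.2) on $[2t_J,t_0]$.

The proof of that lemma represents $\Omega_J$ locally by graphs over hyperplanes independent of $J$, with uniform bounds on all derivatives. By the Arzelà–Ascoli theorem, a subsequence converges locally smoothly to a flow on $(0,t_0]$ satisfying (3.2). Proposition 3.2 extends it to a maximal one.

(iii) *Uniqueness and dependence.* Consider two solutions lying in $\mathcal R(Lt^{1/4})$ on $(0,T]$, and let $\mu(t)$ be their distance. Proposition 3.2(b),(c) with $\ell=K\tau^{1/4}$ gives $\mu(t)\le C_0\mu(\tau)$ for $\tau\le t\le\min\{K^4\tau,T\}$. Since $C_0=(K^4)^{1/8}$, iteration and (2.2) yield
$$\mu(t)\le C_0(t/\tau)^{1/8}\mu(\tau)\le C_0(t/\tau)^{1/8}(\delta+C\tau^{1/4}),\qquad0<\tau\le t\le T.$$
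If $\delta=0$, let $\tau\to0$. The solutions then agree on $(0,T]$, and afterwards by Proposition 3.2(c). If $\delta>0$, the choice $\tau=\min\{t,\delta^4\}$ gives (3.3). ∎

**Remarks 3.5.** (a) Up to constants, flatness is necessary for this kind of smoothing. Suppose a flow from $\Omega_0$ lies in $\mathcal R(Nt^{1/4})$ on $(0,T]$, with $N$ large. Then $\Omega(t)$ is $(1/N,t^{1/4})$-flat and, by (2.2), lies within $CN^{-3}t^{1/4}$ of $\Omega_0$. Hence $\Omega_0$ is $(C/N,T^{1/4}/2)$-flat.

(b) The solutions of [LS16, LS20] obey $\|\rho(t)\|_{C^{1+\beta}}+t^{3/4}\|\rho(t)\|_{C^{4+\beta}}\le C$ near $t=0$, for some $\beta>0$. Rescaling by $t^{1/4}$ and applying (3.1) shows that they are admissible. They therefore coincide with ours.

## 4. Stability and Instability of Cylinders Under Flat Periodic Perturbations

From now on all domains are $2\pi$-periodic in $x$ and at finite distance from $U_r$. Area and volume refer to one period. Constants may depend on $r$, locally uniformly.

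Periodicity is preserved by uniqueness. The boundary of a flat domain has no points of density one, so it is a null set. Hence (1.2) and (3.2) give $\mathrm{Vol}\,\Omega(t)=\mathrm{Vol}\,\Omega_0$. Define $\bar r$ by $\mathrm{Vol}\,U_{\bar r}=\mathrm{Vol}\,\Omega_0$. Then $|\bar r-r|\le d(\Omega_0,U_r)$.

We regard height functions over $\mathcal C_r$ as functions of $(x,\theta)\in\mathbb T\times S^{n-1}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\langle\cdot\rangle$ for the mean value and $\|\cdot\|$ for the $C^{4+\alpha}$ norm. Put
$$m=n-1,\qquad v=\tfrac1n\big((1+\rho/r)^n-1\big).$$
Thus $\bar r=r$ if and only if $\langle v\rangle=0$.

### 4.1. Linearization

As $H$ is constant on $\mathcal C_r$ and $|\mathbb I|^2=m/r^2$, we have $A:=DG(0)=-\Delta(\Delta+m/r^2)$.

**Lemma 4.1.** *If $r<r_*$, then $A$ has a positive eigenvalue. If $r>r_*$, then $\ker A=\mathrm{span}\{1,\theta_1,\dots,\theta_n\}$, and the largest nonzero eigenvalue is $-\omega(r)$, where*
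$$\omega(r)=\min\Big\{1-\frac{n-1}{r^2},\ \frac{2n(n+1)}{r^4}\Big\}.$$

*Proof.* The eigenvalues are $-\kappa(\kappa-m/r^2)$, where $\kappa=j^2+l(l+n-2)/r^2$ and $j,l\ge0$ are integers. For $r<r_*$, take $(j,l)=(1,0)$. For $r>r_*$, the pairs $(0,0)$ and $(0,1)$ give the kernel, and the least remaining $\kappa$ is $\min\{1,2n/r^2\}>m/r^2$. ∎

Fix $T>0$. The contraction argument of Proposition 3.2 shows that for small $\|\rho_0\|$ the solution exists on $[0,T]$, depends continuously on $\rho_0$, and satisfies
$$\|\rho(t)\|\le C_T\|\rho_0\|,\qquad\|\rho(t)-e^{tA}\rho_0\|\le C_T\|\rho_0\|^2.\tag{4.1}$$
Suppose two solutions are small in $C^{4+\alpha}$ on $[t-1,t]$. Then $v-\tilde v$ solves a linear homogeneous parabolic equation whose coefficients are bounded in every $C^k$ on $[t-\frac12,t]$. Linear smoothing gives
$$\|\rho(t)-\tilde\rho(t)\|_{C^k}\le C_k\|(v-\tilde v)(t-\tfrac12)\|_{H^{-1}}.\tag{4.2}$$

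### 4.2. Reduction to smooth perturbations

At a cylinder, the Hölder estimate (3.3) improves to a linear one.

**Proposition 4.2.** *Given $r,R>0$, there are $T_1\in(0,1]$ and $C$ with the following property. If $\Omega_0$ is $(\varepsilon_0,R)$-flat and $\delta=d(\Omega_0,U_r)$ is small enough, then $d(\Omega(t),U_r)\le C\delta$ on $[0,T_1]$, and $\Omega(T_1)=\Omega(\rho)$ with $\|\rho\|\le C\delta$.*

*Proof.* Assume $\delta>0$. Decrease $R$ so that $T_1=cR^4\le1$, the domain $U_r$ is $(\varepsilon_0,R)$-flat, and $U_{r/\ell}$ is a reference domain for all $\ell\le R$. By (3.3),
$$\mu(t):=\sup_{\tau\le t}d(\Omega(\tau),U_r)\le C(\delta+\delta^{1/2}t^{1/8}).$$
Put $t_\delta=(N\delta)^4$ with $N$ large and fixed. Then $\mu(t_\delta)\le C\delta$.

For $t\in[t_\delta,T_1]$, divide lengths by $\ell=(t/2)^{1/4}$, so that $[t/2,t]$ becomes $[1,2]$. On this interval the rescaled flow lies in $\mathcal R(1)$, at distance at most $\mu(t)/\ell\le CN^{-1/2}$ from $U_{r/\ell}$. By Lemma 2.2 it is a graph. By (3.1), its height function at the final time has $C^5$ norm at most $C\mu(t)/\ell$. Apply Taylor's formula to $G$ and scale back:
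$$\|G(\rho(t))-A\rho(t)\|_\infty\le C\ell^{-3}\big(\mu(t)/\ell\big)^2\le C\delta^{1/2}t^{-9/8}\mu(t).$$
By Lemma 3.1, $e^{tA}$ is bounded in the supremum norm for $t\le1$. Duhamel's formula therefore gives
$$\mu(t)\le C\delta+C\int_{t_\delta}^t\delta^{1/2}\tau^{-9/8}\mu(\tau)\,d\tau.$$
Since $\int_{t_\delta}^\infty\delta^{1/2}\tau^{-9/8}d\tau=8N^{-1/2}$, Gronwall's lemma yields $\mu(T_1)\le C\delta$. The $C^5$ bound at $t=T_1$ completes the proof. ∎

### 4.3. The area near the critical cylinder

In this subsection height functions are taken over $\mathcal C_{\bar r}$, so that $\langle v\rangle=0$. Put
$$\lambda=\bar r^2-m,\qquad E=\frac{\mathrm{Area}(\Gamma)}{\mathrm{Area}(\mathcal C_{\bar r})}-1,\qquad\mathcal D=\frac1{\mathrm{Area}(\mathcal C_{\bar r})}\int_\Gamma|\nabla H|^2d\sigma.$$
Along the flow $\dot E=-\mathcal D$. With $\varrho=\rho/\bar r$,
$$E=\Big\langle(1+\varrho)^m\sqrt{1+\bar r^2\varrho_x^2+(1+\varrho)^{-2}|\nabla_\theta\varrho|^2}\Big\rangle-1.\tag{4.3}$$
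As a function of $v$, the differential of $E$ is $dE(v)[h]=\bar r\langle Hh\rangle$.

**Lemma 4.3** (gradient inequality). *There are $\sigma_0,C>0$ such that the following holds whenever $\|\rho\|\le\sigma_0$ and $|\lambda|\le\sigma_0$.*

(a) *If $n\le10$ and $\lambda=0$, then $|E|^{3/4}\le C\mathcal D^{1/2}$. There are arbitrarily small smooth, even, axisymmetric $\rho$ with $E<0$.*

(b) *If $n\ge11$, there is $E_\lambda\in[-C\lambda^2,0]$, equal to $0$ for $\lambda\ge0$, such that*
$$E\ge E_\lambda,\qquad\min\{|E|,E-E_\lambda\}^{3/4}\le C\mathcal D^{1/2}.$$
*If $\mathcal D=0$, then $\Gamma$ is a cylinder or an unduloid, and the latter requires $\lambda<0$.*

*Proof.* (i) *Reduction.* Both $E$ and $\mathcal D$ are translation invariant. By the inverse function theorem we may shift the axis by $O(\|\rho\|)$ so that $\langle v\theta_i\rangle=0$ for all $i$. Write $v=z_a+w$, where $z_a=a_1\cos x+a_2\sin x$ and $w$ lies in the orthogonal complement $Y$ of $1,\theta_1,\dots,\theta_n,\cos x,\sin x$.

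At $(\lambda,v)=(0,0)$ the Hessian of $E$ is $\langle mh_x^2+|\nabla_\theta h|^2-mh^2\rangle$, which is $H^1$-coercive on $Y$. The implicit function theorem in Hölder spaces gives a unique small $\psi(\lambda,a)\in Y$ such that $dE(z_a+\psi)$ vanishes on $Y$. It is analytic in $(\lambda,a)$ and is $O(|a|^2)$. By uniqueness it is independent of $\theta$ and equivariant under shifts and reflections in $x$. Therefore
$$e(\lambda,a):=E(z_a+\psi)=f(\lambda,q),\qquad q=|a|^2,$$
where $f$ is analytic, $f(\lambda,0)=0$, and $f_q(\lambda,0)=\lambda/4$.

As a form on $H^1$, the Hessian of $E$ depends continuously on $(\lambda,v)\in\mathbb R\times C^1$. So it stays bounded, and stays coercive on $Y$. This gives
$$0\le E-e\le C\|w-\psi\|_{H^1}^2\le C\,dE(v)[w-\psi].$$
By Poincaré's inequality, $|dE(v)[h]|\le C\mathcal D^{1/2}\|h\|_{L^2}$ whenever $\langle h\rangle=0$. Hence $\|w-\psi\|_{H^1}\le C\mathcal D^{1/2}$. Also $\partial_{a_1}e=dE(v)[\cos x]+O(\|w-\psi\|_{H^1})$, and similarly for $a_2$. We conclude that
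$$0\le E-f\le C\mathcal D,\qquad4qf_q^2=|\nabla_ae|^2\le C\mathcal D.\tag{4.4}$$

(ii) *The quartic coefficient.* Let $\lambda=0$. For axisymmetric $\varrho$, expand $E=E-m\langle v\rangle$ using (4.3). Up to terms of order five, $E/m$ is the mean of
$$\frac{\varrho_x^2-\varrho^2}2+\frac m2\varrho\varrho_x^2-\frac{m-1}3\varrho^3+\frac{m(m-1)}4\varrho^2\varrho_x^2-\frac m8\varrho_x^4-\frac{(m-1)(m-2)}8\varrho^4.$$
Take $v=a\cos x+a^2w_2+O(a^3)$ with scalar $a$ and axisymmetric $w_2\in Y$. Since $\varrho=v-\frac m2v^2+O(v^3)$, we get
$$\varrho=a\cos x+a^2(b_0+b_2\cos2x+g)+O(a^3),\qquad b_0=-m/4,$$
where $g$ collects the remaining modes in $Y$. The coefficient of $a^4$ in $E/m$ is
$$-\frac{b_0^2}2+\frac{2-m}4b_0+\frac34b_2^2+\frac{m+2}8b_2-\frac{m^2-4m+6}{64}+\frac12\langle g_x^2-g^2\rangle.$$
Since $\psi$ minimizes $E$ among small $w$, we must minimize this expression. The minimum is at $g=0$, $b_2=-(m+2)/12$. Thus $f(0,q)=\gamma q^2+O(q^3)$ with
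$$\gamma=\frac{m(m^2-8m-11)}{96}=\frac{(n-1)(n^2-10n-2)}{96}.$$
The factor $n^2-10n-2$ also appears in [Ha]. It is negative for $2\le n\le10$ and positive for $n\ge11$.

(iii) *Conclusion.* If $\gamma<0$ and $\lambda=0$, then $f<0$ and $|f|^{3/2}\le Cqf_q^2$ for small $q>0$. As $\mathcal D$ is bounded, (4.4) gives (a).

If $\gamma>0$, then $f(\lambda,\cdot)$ is uniformly convex. Let $E_\lambda$ be its minimum over small $q\ge0$, attained at $q_\lambda$. Then $-C\lambda^2\le E_\lambda\le0$. There are three cases.

- If $\lambda\ge0$, then $q_\lambda=0$, $q\le Cf_q$, and $0\le f\le qf_q$.
- If $\lambda<0$ and $q\le q_\lambda/2$, then $q_\lambda\le C|f_q|$ and $|f|\le Cqq_\lambda$.
- If $\lambda<0$ and $q\ge q_\lambda/2$, then $|q-q_\lambda|\le\min\{q,C|f_q|\}$ and $f-E_\lambda\le C(q-q_\lambda)^2$.

In each case $\min\{|f|,f-E_\lambda\}^{3/2}\le Cqf_q^2$, and (4.4) gives the inequalities in (b).

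Finally, $\mathcal D=0$ forces $w=\psi$ and $qf_q^2=0$. The surface is then an axisymmetric periodic graph of constant mean curvature. If $\lambda\ge0$, then $q=0$ and it is a cylinder. ∎

### 4.4. Stability

We can now prove the main result.

**Theorem 4.4** (stability and instability of cylinders). *Let $n\ge2$ and $r,R>0$. There are $\delta_0,M,M_k>0$, depending on $n,r,R$, such that (a) and (b) hold for every periodic $(\varepsilon_0,R)$-flat domain $\Omega_0$ with $\delta:=d(\Omega_0,U_r)\le\delta_0$.*

(a) (Exponential stability) *Let $r>r_*$. The solution is global, and there is a translate $\bar U$ of $U_{\bar r}$ with*
$$d(\Omega(t),\bar U)\le M\delta e^{-\omega(\bar r)t}\qquad(t\ge0).$$
*For $t\ge2$, its height function over $\partial\bar U$ satisfies $\|\rho(t)\|_{C^k}\le M_k\delta e^{-\omega(\bar r)t}$ for all $k$. The exponent cannot be increased.*

(b) (Critical stability) *Let $r=r_*$ and $n\ge11$. The solution is global, satisfies $d(\Omega(t),U_r)\le M\delta^{1/2}$ for all $t$, and converges smoothly to a cylinder or an unduloid. If $\bar r\ge r_*$, the limit is a cylinder and the error is $O(t^{-1/2})$ in every $C^k$.*

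(c) (Instability) *Let $r<r_*$, or let $r=r_*$ and $n\le10$. There are $\eta>0$ and periodic perturbations, arbitrarily small in $C^{4+\alpha}$, whose solutions reach distance $\eta$ from $U_r$.*

*Proof.* In (a) and (b) we work over cylinders of radius $\bar r$, noting that $d(\Omega_0,U_{\bar r})\le2\delta$. By Proposition 4.2 we may restart at time $T_1$ and assume $\|\rho(0)\|\le C\delta$.

(a) Let $\omega=\omega(\bar r)$, and let $\Pi$ be the $L^2$-orthogonal projection onto $\ker A$. By Lemma 4.1 and linear smoothing, we can fix $T\ge1$ with
$$\|e^{TA}(1-\Pi)\rho\|\le\tfrac12e^{-3\omega T/4}\|\rho\|.$$
Let $\sigma=\|\rho(0)\|$. Since $\langle v\rangle=0$, we have $\Pi\rho(0)=b\cdot\theta+O(\sigma^2)$ with $b\in\mathbb R^n$ and $|b|\le C\sigma$. Moving the axis by $b$ replaces a small height function $\rho$ by
$$\rho-b\cdot\theta+O\big(|b|^2+|b|\,\|\rho\|_{C^6}\big)\quad\text{in }C^{4+\alpha}.$$
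By (4.1) and (4.2), $\|\rho(T)\|_{C^6}\le C_T\sigma$. The height function of $\Omega(T)$ over the shifted cylinder is therefore $e^{TA}(1-\Pi)\rho(0)+O(\sigma^2)$. For small $\sigma$, its norm is at most $e^{-3\omega T/4}\sigma$.

Iterating, we see that the solution is global and that the shifts are summable, with total $O(\sigma)$. From now on let $\rho$ be the height function over the limiting cylinder. Then $\|\rho(t)\|\le C\sigma e^{-3\omega t/4}$, and hence
$$\rho_t=A\rho+g,\qquad\|g(t)\|_\infty\le C\sigma^2e^{-3\omega t/2}.$$
Use $\Pi\rho(t)=-\int_t^\infty\Pi g$, and Duhamel's formula for $(1-\Pi)\rho$. This gives $\|\rho(t)\|_{L^2}\le C\sigma e^{-\omega t}$, and (4.2) gives the stated estimates.

For optimality, let $A\phi=-\omega\phi$ with $\langle\phi^2\rangle=1$. Start from $\sigma\phi$ plus the $O(\sigma^2)$ constant that fixes the volume. Since $\phi\perp\ker A$, the same equation gives $e^{\omega t}\langle\rho(t)\phi\rangle\to\sigma+O(\sigma^2)\ne0$.

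(b) We use the Łojasiewicz–Simon argument [Si]. For test functions $\phi$,
$$\bar r^{\,n}\int v_t\,\phi\,dx\,d\theta=\int_\Gamma\phi\,\Delta H\,d\sigma,$$
so $\|v_t\|_{H^{-1}}\le C\mathcal D^{1/2}$. As long as $\|\rho\|\le\sigma_0$, Lemma 4.3(b) and $\dot E=-\mathcal D$ give
$$\int_t^{t'}\|v_\tau\|_{H^{-1}}d\tau\le C\int_{E(t')}^{E(t)}\min\{|s|,s-E_\lambda\}^{-3/4}ds\le C\big(E(t)-E_\lambda\big)^{1/4}.\tag{4.5}$$
Since $|\lambda|\le C\delta$ and $|E(0)|\le C\delta^2$, it follows that $\|v(t)\|_{H^{-1}}\le C\delta^{1/2}$. By (4.1) and (4.2), $\|\rho(t)\|\le C\delta^{1/2}$. For small $\delta$ the level $\sigma_0$ is never reached, and the solution is global.

By (4.5), $v(t)$ converges in $H^{-1}$. It is bounded in every $C^k$, so it converges smoothly. The limit has $\mathcal D=0$ and is described by Lemma 4.3(b).

If $\lambda\ge0$, then $E\ge0$ and $\dot E\le-E^{3/2}/C$, so $E\le Ct^{-2}$. Now (4.5) and (4.2), with $\tilde\rho$ the stationary limit, give the rate.

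(c) We first find a small $\sigma_1>0$ and arbitrarily small data for which $\|\rho(t)\|$ reaches $\sigma_1$.

For $r<r_*$, the time-one map is $e^A\rho_0+O(\|\rho_0\|^2)$ by (4.1), and $e^A$ has spectral radius greater than one. The origin is unstable for every continuous map of this form on a Banach space [Hen, Theorem 5.1.5].

For $r=r_*$ and $n\le10$, take data with $\bar r=r$ and $E(0)<0$ from Lemma 4.3(a). If $\|\rho\|\le\sigma_0$ persisted, the solution would be global with $\dot E\le-|E(0)|^{3/2}/C$. This contradicts $E>-1$.

In both cases, (4.1) shows that for small data the first time $t$ with $\|\rho(t)\|=\sigma_1$ exceeds $1$. By (4.2), $\|\rho(t-\frac12)\|_\infty\ge\sigma_1/C$, and (2.1) gives the claim. ∎

In $\mathbb R^3$, much more can be said about the unstable solutions.

**Theorem 4.5** (degeneration). *Let $n=2$, and let $\Omega_0=\{|y|<r+\rho_0\}$ with $\rho_0>-r$ smooth and periodic. Suppose $E(0)<0$. Let $R(t)$ be the supremum of all $R$ for which $\Omega(t)$ is $(\varepsilon_0,R)$-flat. Then $R(t)\to0$ as $t\to t^+\le\infty$. In particular, the width of the largest tubular neighborhood of $\Gamma(t)$ tends to zero. For every $r\le1$ there are arbitrarily small such $\rho_0$ with $\bar r=r$.*

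*Proof.* For $r=1$ the data come from Lemma 4.3(a). For $r<1$, take $v=a\cos x$, for which $E=\lambda a^2/4+O(a^3)<0$.

Suppose that $\Omega(t_j)$ is $(\varepsilon_0,R)$-flat for a fixed $R$ and a sequence $t_j\to t^+$. Put $T=cR^4$. By Theorem 3.4, $t^+=\infty$, and the flow lies in a fixed $\mathcal R(s)$ on $[t_j+T/2,t_j+T]$. Since $\mathcal D$ is integrable, there are times $t_j'$ in these intervals with $\mathcal D(t_j')\to0$.

The tori $\Gamma(t_j')\subset\mathbb T\times\mathbb R^2$ are connected and have bounded area and uniform charts. Their diameters are therefore bounded. After translations, a subsequence converges in $C^4$ to an embedded torus of constant mean curvature with $E<0$. Alexandrov reflection [Al] in planes parallel to the $x$-axis shows that the limit is a surface of revolution. By Delaunay's classification it is a cylinder or an unduloid. Cylinders have $E=0$, so it remains to check that unduloids have $E>0$.

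Up to scaling, an unduloid has the arclength parametrization [Ke]
$$u^2=1+q+2\sqrt q\cos s,\qquad x_s=\frac{u^2+1-q}{2u},\qquad0<q<1,$$
where $u$ is the distance to the axis. Let $I_k$, $\xi$ and $W$ be the means over $s$ of $u^k$, $x_s$ and $u^2x_s$. The inequality $E>0$ says that $\mathrm{Area}^2>4\pi\,\mathrm{Vol}\cdot\mathrm{length}$, that is, $I_1^2>\xi W$.

Averaging $(u^3)_{ss}$ gives $3I_3=4(1+q)I_1-(1-q)^2I_{-1}$, and hence $3W=4I_1-(1-q)\xi$. Since $u=|1+\sqrt q\,e^{is}|$, Parseval's identity gives $I_k=\sum_j\binom{k/2}j^2q^j$. Thus
$$I_1\ge1+\frac q4,\qquad0<\xi=\frac{I_1+(1-q)I_{-1}}2=1-\sum_{j\ge1}\binom{-1/2}j^2\frac{q^j}{2j-1}\le1-\frac q4.$$
So $\zeta=I_1/\xi>1+q/2$, and
$$3(I_1^2-\xi W)=\xi^2\big[(3\zeta-1)(\zeta-1)-q\big]>0.$$
This contradiction proves $R(t)\to0$. Finally, a tubular neighborhood of width $b$ implies $(\varepsilon_0,\varepsilon_0b)$-flatness. ∎

**Remarks 4.6.** (a) Height functions with $\|\rho_0\|_\infty\le r/2$ and Lipschitz constant below a dimensional bound are $(\varepsilon_0,R)$-flat, with $R=R(n,r)$. So Theorem 4.4 covers the small perturbations of [LS16, LS20]. For small $\eta$ and all large $J$ it also covers
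$$\rho_0(x)=\eta\sum_{j\ge J}2^{-j}\cos(2^jx).$$
Indeed, splitting the sum at $2^{-j}\approx s$ shows that $\rho_0$ is within $C\eta s$ of an affine function on every interval of length $2s$, uniformly in $J$. These Weierstrass functions are nowhere differentiable, so the initial area is infinite.

(b) For $n=2$ and $r>2$, the optimal exponent is $12/r^4<1-r^{-2}$, realized by the mode $\cos2\theta$. The range $\omega\in(0,1-r^{-2})$ stated in the stability theorem of the preprint version of [LS16] must be reduced accordingly.

(c) We do not decide whether $t^+$ is finite in Theorem 4.5. Wheeler [W] has constructed finite-time pinchoff for dumbbells and tori whose initial necks are already thin.

## 5. Neumann-type boundary conditions

Let $\Omega_0$ be a bounded, relatively open subset of the slab $[0,\pi]\times\mathbb R^n$ whose even $2\pi$-periodic extension is $(\varepsilon_0,R)$-flat.

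**Proposition 5.1** (Neumann conditions). *For $t>0$, the solution starting from the extension meets the walls of the slab orthogonally and satisfies $\nabla_\Gamma H\cdot e_x=0$ there. Theorem 4.4 remains valid within this class.*

*Proof.* By uniqueness, $\Omega(t)$ is invariant under reflection in each wall. At a boundary point on a wall, the outer normal and $\nabla_\Gamma H$ are fixed by the reflection. Their $x$-components therefore vanish.

Parts (a) and (b) of Theorem 4.4 follow by restriction, and the eigenfunction used for optimality can be chosen even. In part (c), the data for $r=r_*$ are even. For $r<r_*$ the proof applies in the subspace of even functions, which contains the unstable mode $\cos x$. ∎
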